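# Formal Eisenstein series, collisions of cusps and Beilinson's Tate conjecture for $K_2$

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Preliminaries
3. Expansion at a cusp
4. Main result on elliptic surfaces over $p$-adic fields
5. Main result on elliptic surfaces over number fields
6. Application to Beilinson's Tate conjecture for $K_2$
7. Elliptic surfaces over $\mathbb Q_p$ with a large correction term

## 1 Introduction

Let $U$ be a smooth variety over a number field $F$. Beilinson's analogue of the Tate conjecture ([J] 5.19) predicts that the Chern class map
$$c_{\text{ét}}:K_2(U)\otimes\mathbb Q_p\longrightarrow H^2(\overline U,\mathbb Q_p(2))^{G_F}$$
is onto. We say that *the conjecture holds for $(U,p)$* if this is true over every finite extension of $F$. We study the case where $U$ is an elliptic surface with finitely many fibers removed.

Asakura and Sato [AS], building on [A], bounded the target of $c_{\text{ét}}$ at a good prime. Let $\mathscr X$ be an elliptic surface over the integers of an unramified extension $K$ of $\mathbb Q_p$, with split multiplicative fibers $\mathscr D$, and let $U$ be the generic fiber of $\mathscr X-\mathscr D$. They define a module $\mathrm E(\mathscr X,\mathscr D)$ of formal Eisenstein series by congruences on $q$-expansions, and prove
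$$\dim H^2(\overline U,\mathbb Q_p(2))^{G_K}\le \operatorname{rank}\mathrm E(\mathscr X,\mathscr D).\tag{1.1}$$
Evaluating the congruences by computer, they obtain the conjecture for the elliptic surfaces over the $s$-line
$$\text{(a)}\quad 3Y^2+X^3+(3X+4s^k)^2=0,\qquad\qquad \text{(b)}\quad 3Y^2=2X^3-3X^2+s^k,$$
when $k=5,7,11,13$ in (a) and $k=7,8,9,11,13$ in (b), each for a finite list of primes $p\le109$. We know of no published extension to infinitely many pairs $(k,p)$ with $p_g>0$.

Our first result replaces (1.1) by an exact formula. Put $H=H^2(\overline U,\mathbb Q_p)$. Let $I_K$ be the inertia group and $N_0$ the unit-root part of $D_{\rm cris}(H)$.

**Theorem A.** *In the setting of (1.1), suppose that reduction modulo $p$ does not increase the rank of the lattice spanned by fiber components. Then*
$$\mathrm E(\mathscr X,\mathscr D)\otimes\mathbb Q\simeq (H/H^{I_K})(2)^{G_K},$$
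*and there is an exact sequence*
$$0\to H^2(\overline U,\mathbb Q_p(2))^{G_K}\to \mathrm E(\mathscr X,\mathscr D)\otimes\mathbb Q\to N_0 .$$
*In particular (1.1) is an equality if Frobenius has no unit root on $H^2$ of the special fiber.*

Theorem 4.1.1 also determines $\mathrm E(\mathscr X,\mathscr D)\otimes\mathbb Q$ without the rank assumption, shows that one cusp suffices, and gives the extra condition that cuts out exactly the Galois fixed part. In §7 we show that the image of the last arrow can be almost all of $N_0$.

Our second bound is independent of $p$ and comes from the bad primes. In §5 we group the cusps, taken with an orientation, into *clusters* according to their collisions on an integral model.

**Theorem B.** *For a non-isotrivial elliptic surface over a number field and every prime $p$, the dimension of $H^2(\overline U,\mathbb Q_p(2))^{G_F}$ is at most the number of pairs of distinct opposite clusters.*

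We deduce that in any Kummer tower of elliptic surfaces the conjecture reduces to one finite level, the same for all $p$ (Theorem 6.1.1). For the two families this gives the following.

**Theorem C.** *Let $U_k$ be the complement in (a) or (b) of finitely many fibers, including the multiplicative ones. The conjecture holds for $(U_k,p)$ for **every** prime $p$*

- *in case (a), whenever $9\nmid k$;*
- *in case (b), whenever $\gcd(k,72)\le 6$.*

The primes $p=2,3$ and $p\mid k$ are included. We do not settle the remaining values of $k$. We reduce them to two surfaces, namely $k=9$ in (a) and $k=72$ in (b).

The relation between Frobenius and congruences of $q$-expansions is due to Scholl [Sc]; see also [KS], and [KSV] for Lambert series. The model for Theorem A is Katz's description of the kernel of formal expansion in degree one as the unit-root part [K2]. Our proof uses Kedlaya's full faithfulness theorem [Ke]. Theorem B starts from the relation $\{h,q\}=0$ of [A] and [AS] §3.3, which we apply on a two-dimensional local ring containing several cusps. The idea of detecting classes in $K_1$ by their boundary at a prime goes back to Flach [Fl] and Mildenhall [Mi].

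Section 2 fixes the $p$-adic setting. Theorem A is proved in §§3–4, Theorem B in §5 and Theorem C in §6. Sections 5 and 6 are independent of §§2–4.

## 2 Preliminaries

### 2.1 Setting

In §§2–4 we use the setting of [AS] §5.2. Let $p\ge5$, and let $K/\mathbb Q_p$ be finite and unramified, with integers $R$ and Frobenius $\sigma$. Let $\pi:\mathscr X\to\mathscr C$ be an elliptic surface with a section, where $\mathscr X$ and $\mathscr C$ are connected, smooth and projective over $R$. Let $\mathscr D$ be a non-empty sum of split multiplicative fibers of type $I_{r_i}$ over $R$-points $P_i$. We assume that $\mathscr D$ has relative normal crossings and that $p\nmid r_i$.

Put $\mathscr U=\mathscr X-\mathscr D$. We write $X,D,U$ for generic fibers and $\mathscr X_0,\mathscr U_0$ for special fibers.

By the comparison theorems ([Fa], [Sh]), $H=H^2(\overline U,\mathbb Q_p)$ is crystalline and
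$$N:=D_{\rm cris}(H)=H^2_{\rm dR}(U/K)=H^2_{\rm rig}(\mathscr U_0/K),\qquad F^2N=\Gamma(X,\Omega^2(\log D)).$$
Let $\varphi$ be the Frobenius of $N$ and put $\varphi_2=p^{-2}\varphi$. Then
$$H(2)^{G_K}=\{\omega\in F^2N:\ \varphi_2\omega=\omega\}.\tag{2.1}$$

Let $N_0$ be the slope zero part of $N$. Weak admissibility gives $N_0\cap F^1N=0$ and $N_0=D_{\rm cris}(H^{I_K})$. In particular $\dim N_0\le p_g(X)$.

Let $T\subset N$ be the subspace spanned, after extension of scalars, by the classes of the zero section and of the geometric fiber components of $\mathscr X_0$. It has slope one. The assumption of Theorem A is:

$(*)$ *The fiber components span subspaces of the same dimension in $\mathrm{NS}(\overline X)_{\mathbb Q}$ and $\mathrm{NS}(\overline{\mathscr X_0})_{\mathbb Q}$.*

It holds, for example, when the Kodaira types of the fibers are preserved by reduction.

**Lemma 2.1.1.** *Under $(*)$ there is a $\varphi$-stable subspace $N'\supset F^2N+N_0$ with $N'\cap T=0$.*

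*Proof.* Let $H'\subset H$ consist of the classes of degree zero on every fiber component in $\overline U$, and put $N'=D_{\rm cris}(H')$. Over a finite extension of $K$, the quotient $H/H'$ is a sum of copies of $\mathbb Q_p(-1)$. Hence $N'\supset F^2N+N_0$.

By $(*)$, an element of $T\otimes\overline K$ is a combination of the zero section and fiber components in $\overline U$. Suppose it lies in $N'\otimes \overline K$. Its degree on a smooth fiber shows that the zero section does not occur. By Zariski's lemma it is then a combination of whole fibers. These have class zero in $N$, because $D$ contains a fiber. $\square$

### 2.2 Formal Eisenstein series

Near $P_i$ the surface is the Tate curve with period $q=z^{r_i}$ over $R_i((z))$, for an unramified extension $R_i$ of $R$. A form $\omega\in\Gamma(\mathscr X,\Omega^2(\log\mathscr D))$ has an expansion $f_i(z)\frac{dz}z\wedge\frac{du}u$ with $f_i\in R_i[[z]]$.

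Choose roots of unity $\zeta_l$ forming a $\mathbb Z_p$-basis of $R_i$. Write $f\in R_i[[z]]$ as
$$f=f(0)+\sum_{j\ge1}\sum_l \frac{a_{lj}\zeta_lz^j}{1-\zeta_lz^j},\qquad a_{lj}\in\mathbb Z_p .$$
Following [AS], $f$ is *of Eisenstein type* if $f(0)\in\mathbb Z_p$ and $a_{lj}\in j^2\mathbb Z_p$ for all $l,j$. The module $\mathrm E(\mathscr X,\mathscr D)$ consists of the $\omega$ for which every $f_i$ is of Eisenstein type.

Put $\theta=z\,d/dz$ and $(\phi f)(z)=f^\sigma(z^p)$. The next lemma is a form of [A] Lemma 3.4.

**Lemma 2.2.1.** *$f$ is of Eisenstein type if and only if $f-\phi f\in\theta^2R_i[[z]]$.*

*Proof.* The constant term of $f-\phi f$ vanishes exactly when $f(0)\in\mathbb Z_p$. For $m\geq 1$ the coefficient of $z^m$ is
$$\sum_{jn=m,\ p\nmid n}\ \sum_l a_{lj}\zeta_l^n .$$
Each $j$ here has the same $p$-adic valuation as $m$. By induction on $m$, all these coefficients lie in $m^2R_i$ if and only if all $a_{lm}$ lie in $m^2\mathbb Z_p$. $\square$

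## 3 Expansion at a cusp

### 3.1 Statement

Fix one cusp $P=P_i$. The assertions below are insensitive to unramified extension of $K$, so we assume $R_i=R$.

Choose an affine neighborhood of $P$ with an étale coordinate $x$ cutting out $P$. Let $\operatorname{Spec}A$ be the complement of $P$ in it. After shrinking the neighborhood we may assume the following:

- $\mathscr E=\pi^{-1}(\operatorname{Spec}A)$ is an elliptic curve over $A$, ordinary modulo $p$;
- for $\mathscr H=H^1_{\rm dR}(\mathscr E/A)$, both $F^1\mathscr H$ and $\mathscr H/F^1\mathscr H$ are free;
- the Kodaira–Spencer map $F^1\mathscr H\to(\mathscr H/F^1\mathscr H)\otimes\Omega^1_A$ is bijective.

The last condition can be met because $p\nmid r_i$.

Let $A^\dagger\subset\widehat A$ be the weak and the $p$-adic completions of $A$. Let $B\supset \widehat A$ be the $p$-adic completion of $R((x))=R((z))$. The map $A/p\to B/p$ is injective. For $\Lambda=A^\dagger,\widehat A,B$ put
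$$\mathscr H_\Lambda=\Lambda\otimes_A\mathscr H,\qquad H^1(\Lambda)=\operatorname{Coker}(\nabla:\mathscr H_\Lambda\to\mathscr H_\Lambda\,dx)\otimes\mathbb Q .$$

We use standard facts on rigid cohomology ([B1], [B2], [Ts]). The module $\mathscr H$ underlies an overconvergent $F$-isocrystal, and the action of $\varphi$ on $H^1(\Lambda)$ is independent of the Frobenius lift. By the Leray spectral sequence, $H^1(A^\dagger)$ is $H^2_{\rm rig}$ of the special fiber of $\mathscr E$ minus the zero section. Restriction gives $\varphi$-equivariant maps
$$N\to H^1(A^\dagger)\to H^1(\widehat A)\to H^1(B),$$
and by purity the kernel of the first is $T$.

The module $\mathscr H_B$ has the basis $e=du/u$, $\eta=\nabla_\theta e$. One has $\nabla\eta=0$, and for the lift $z\mapsto z^p$ one has $\varphi e=pe$ and $\varphi\eta=\eta$ ([K1], Appendices 1 and 2). Hence $(ae+b\eta)\,dz/z\mapsto a-\theta b$ gives an isomorphism
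$$H^1(B)\simeq B_{\mathbb Q}/\theta^2B_{\mathbb Q},\qquad\text{under which }\varphi=p^2\phi.\tag{3.1}$$
It sends $\omega\in F^2N$ to its expansion. The horizontal sections of $\mathscr H_B\otimes\mathbb Q$ form the line $K\eta$, and $\varphi\eta=\eta$ for every lift.

**Theorem 3.1.1.** *The kernel of $N\to H^1(\widehat A)$ is $T$. The kernel of $N\to H^1(B)$ is $T\oplus N_0$.*

### 3.2 Two lemmas

Unless stated otherwise, we use the Frobenius lift $x\mapsto x^p$, which is defined compatibly on all three rings.

Let $W\subset N$ be a $\varphi$-stable subspace. Write a basis of $W$ as a column $v$, with $\varphi v=Mv$ and $M\in\mathrm{GL}_n(K)$. Represent $v$ by a column $\xi$ with entries in $\mathscr H_{A^\dagger}dx\otimes\mathbb Q$. Then
$$\varphi\xi=M\xi+\nabla h\qquad\text{for some }h\in(\mathscr H_{A^\dagger}\otimes\mathbb Q)^n .$$

**Lemma 3.2.1.** *If some $y\in(\mathscr H_{\widehat A}\otimes\mathbb Q)^n$ satisfies $\nabla y=\xi$ and $\varphi y=My+h$, then $W\subset T$.*

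*Proof.* Adjoin to $\mathscr H_{A^\dagger}\otimes\mathbb Q$ a column $\varepsilon$ of $n$ new basis vectors, with $\nabla\varepsilon=\xi$ and $\varphi\varepsilon=M\varepsilon+h$. The result is an overconvergent $F$-isocrystal. The column $\varepsilon-y$ is horizontal and satisfies $\varphi(\varepsilon-y)=M(\varepsilon-y)$. It therefore defines a morphism of convergent $F$-isocrystals from the constant one attached to $W$.

On a smooth variety, the forgetful functor from overconvergent to convergent $F$-isocrystals is fully faithful ([Ke] Theorem 1.1). So $y$ is overconvergent, and $v$ vanishes in $H^1(A^\dagger)$. $\square$

The module $Q=\mathscr H_B/\mathscr H_{\widehat A}$ is $p$-torsion free and $p$-adically separated. Let $Q^\nabla$ be the kernel of $\nabla$ on it.

**Lemma 3.2.2.** *If $y\in Q^\nabla$ and $\varphi y\in pQ$, then $y\in pQ$. Thus $\varphi$ is an isometry on $Q^\nabla\otimes\mathbb Q$.*

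*Proof.* Take a basis $e_1,e_0$ of $\mathscr H$ with $e_1\in F^1\mathscr H$. Represent $y$ modulo $p$ by $ae_1+be_0$ with $a,b\in B/p$. Modulo $p$, Frobenius kills $e_1$ and sends $e_0$ to a nowhere vanishing section of $\mathscr H/p$. So the hypothesis gives $b^p\in A/p$.

This element has derivative zero. Since $A/p$ is smooth over a perfect field, it is a $p$-th power in $A/p$, and so $b\in A/p$. Now project the equation $\nabla y=0$ to $\mathscr H/F^1\mathscr H$. The Kodaira–Spencer map is bijective, so $a\in A/p$. $\square$

### 3.3 Proof of Theorem 3.1.1

**Step 1.** Let $W$ be the kernel of $N\to H^1(\widehat A)$. Write $\xi=\nabla y$ with $y$ over $\widehat A\otimes\mathbb Q$. The entries of $\varphi y-My-h$ are horizontal, so they lie in $K\eta$.

We claim that $\eta\notin\mathscr H_{\widehat A}\otimes\mathbb Q$. Otherwise $\eta$ is a section of $\mathscr H_{\widehat A}$ which is non-zero modulo $p$. Evaluating $\varphi\eta=\eta$ at a suitable Teichmüller point gives the Frobenius eigenvalue $1$ on $H^1$ of an elliptic curve over a finite field, which is impossible.

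Hence $\varphi y=My+h$, and $W=T$ by Lemma 3.2.1.

**Step 2.** Let $W$ be the part of positive slope in the kernel of $N\to H^1(B)$. Write $\xi=\nabla y$ with $y$ over $B_{\mathbb Q}$. Then $\varphi y-My-h=c\eta$ with $c\in K^n$.

Define $M_\nu$ by $\varphi^\nu v=M_\nu v$. Since the slopes are positive, $M_\nu\to0$. The $\mathbb Q_p$-linear map $b\mapsto\sigma b-Mb$ on $K^n$ is therefore injective, hence bijective. Replacing $y$ by a suitable $y+b\eta$, we may assume $c=0$.

The image $\bar y$ of $y$ lies in $(Q^\nabla\otimes\mathbb Q)^n$, and $\varphi^\nu\bar y=M_\nu\bar y\to0$. Lemma 3.2.2 forces $\bar y=0$. Lemma 3.2.1 then gives $W=T$.

**Step 3.** It remains to show that $N_0$ maps to zero in $H^1(B)$. Choose a basis $v$ of $N_0$ with $v=M\varphi v$ and $M\in\mathrm{GL}_n(R)$.

Classes in $N$ have algebraic representatives. So under (3.1), $v$ is represented by a column $f$ with entries in $R((z))\otimes\mathbb Q$. Subtracting $\theta^2$ of Laurent polynomials, we may assume that the entries lie in $R[[z]]\otimes\mathbb Q$. Then
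$$f-p^2M\phi f=\theta^2y,\qquad y\in(zR[[z]]\otimes\mathbb Q)^n.$$
Constant terms give $f(0)=0$. The series $g=\sum_{\nu\ge0}(M\phi)^\nu y$ converges $z$-adically and has bounded denominators. Since $\theta^2\phi=p^2\phi\theta^2$, the sum $\theta^2g$ telescopes to $f$. $\square$

## 4 Main result on elliptic surfaces over $p$-adic fields

### 4.1 The exact formula

Keep the notation of §3.1, and write a generator of $F^1\mathscr H$ as $\varpi\,du/u$ with $\varpi\in B^\times$. We call $g\in B_{\mathbb Q}$ a *$p$-adic modular form of weight $-1$* if $\varpi g\in\widehat A\otimes\mathbb Q$.

**Theorem 4.1.1.** *Let $\omega\in\Gamma(X,\Omega^2(\log D))$, and let $f$ be its expansion at any one cusp.*

1. *The following are equivalent:*
   - *$\omega\in\mathrm E(\mathscr X,\mathscr D)\otimes\mathbb Q$;*
   - *$p^mf$ is of Eisenstein type for some $m$;*
   - *$(1-\varphi_2)\omega\in T\oplus N_0$.*
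2. *Under $(*)$, the conclusions of Theorem A hold, and the last arrow there is $1-\varphi_2$.*
3. *Under $(*)$, $\omega$ lies in $H^2(\overline U,\mathbb Q_p(2))^{G_K}$ if and only if $f-\phi f=\theta^2g$ for a $p$-adic modular form $g$ of weight $-1$.*

*Proof.* (1) By (3.1), the image of $(1-\varphi_2)\omega$ in $H^1(B)$ is the class of $f-\phi f$. We have $\theta^2B\cap R[[z]]=\theta^2R[[z]]$. So by Lemma 2.2.1 this class vanishes exactly when some $p^mf$ is of Eisenstein type. Theorem 3.1.1 now shows that the last two conditions are equivalent. The third does not refer to the cusp, so they are equivalent to the first.

(2) By Lemma 2.1.1, $(1-\varphi_2)\omega\in N'$ and $N'\cap(T\oplus N_0)=N_0$. Therefore
$$\mathrm E(\mathscr X,\mathscr D)\otimes\mathbb Q=\{\omega\in F^2N:(1-\varphi_2)\omega\in N_0\}.$$
With (2.1) this gives the exact sequence. Since $F^2N\cap N_0=0$, the right hand side is the $\varphi_2$-fixed part of $F^2(N/N_0)$, which is $(H/H^{I_K})(2)^{G_K}$.

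(3) By Lemma 2.1.1 and Theorem 3.1.1, $\varphi_2\omega=\omega$ if and only if $(1-\varphi_2)\omega$ vanishes in $H^1(\widehat A)$.

The ring $\widehat A$ is étale over the ordinary locus of the moduli stack, so the Deligne–Tate Frobenius lift ([K1]) extends to it. On $B$ this lift induces $z\mapsto z^p$. It represents $(1-\varphi_2)\omega$ by the form $(f-\phi f)\,e\,dz/z$, which is therefore defined over $\widehat A\otimes\mathbb Q$.

The primitives of this form over $B_{\mathbb Q}$ are the sections $y=(\theta g)e-g\eta$ with $\theta^2g=f-\phi f$. Since the Kodaira–Spencer map is bijective, $y$ is defined over $\widehat A\otimes\mathbb Q$ if and only if its image modulo $F^1$ is. That is the condition $\varpi g\in\widehat A\otimes\mathbb Q$. $\square$

## 5 Main result on elliptic surfaces over number fields

In §§5–6, $p$ is an arbitrary prime.

### 5.1 Residues and clusters

Let $\pi:X\to C$ be a non-isotrivial elliptic surface with a section over a number field $F$, with generic fiber $E$. Let $S\subset C$ be a dense affine open set over which $\pi$ is smooth. Put $U=\pi^{-1}(S)$ and $\mathscr V=V_pE(1)$. Then
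$$H^2(\overline U,\mathbb Q_p(2))=H^1(\overline S,\mathscr V)\oplus\mathbb Q_p(1).$$

Let $I_p(C)$ be the space of classes with finite Galois orbit. It lies in the first summand. It does not depend on $S$, because shrinking $S$ enlarges that summand only by a part of weight $-1$.

If fibers are put back into $U$, the Galois fixed part still injects into $I_p(C)$, since the kernel of restriction has weight $-2$. Putting back non-multiplicative fibers does not change the boundary of $K_2$ ([A] Lemma 2.4). So it suffices to prove Theorems B and C for $U$ as above. By the usual norm argument we may enlarge $F$ freely.

Fix a Weierstrass equation for $E$, with invariants $c_4,c_6,j$. Let $\widetilde C\to C$ be the double cover $w^2=-c_4/c_6$, possibly split, and let $\iota$ be its involution. An *oriented cusp* is a pole of $j$ on $\widetilde C$. We take $F$ so large that all oriented cusps are rational.

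Let $q\in j^{-1}\mathbb Z[[j^{-1}]]$ be the Tate period and $E_q$ the Tate curve. The series $-c_6(E_q)/c_4(E_q)$ lies in $1+4q\mathbb Z[[q]]$, so it has a square root $\delta\in1+q\mathbb Z[[q]]$. Let $M$ be a field containing $F(\widetilde C)$ and $\mathbb Z[[j^{-1}]]$ compatibly. There is a unique isomorphism $E_M\simeq E_q$ under which the invariant differential of $E$ is $w\delta\,du/u$.

This isomorphism gives exact sequences over $M$
$$0\to\mu_{p^n}^{\otimes2}\to E[p^n](1)\to\mu_{p^n}\to0,\tag{5.1}$$
whose extension class is the Kummer class of $q$ up to sign ([DR] VII.1.13). Replacing $w$ by $-w$ changes the sign of the surjection.

Let $c\in I_p(C)$, and enlarge $F$ so that $c$ is fixed. Since $H^0(\overline S,\mathscr V)=0$, the class $c$ lifts uniquely to $H^1(S,\mathscr V)$. Restricting to $M$ and applying (5.1), we obtain
$$h\in\bigl(\varprojlim M^\times/p^n\bigr)\otimes\mathbb Q.$$
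Taking for $M$ the completion at an oriented cusp $x$, we define
$$\rho_c(x)=\operatorname{ord}_x(h)/\operatorname{ord}_x(q)\in\mathbb Q_p .$$
This ratio is unchanged by extension of the discretely valued field, and $\rho_c(\iota x)=-\rho_c(x)$.

**Lemma 5.1.1.** *The map $c\mapsto\rho_c$ is injective.*

*Proof.* The first cohomology of the inertia group at $x$ with coefficients in $\mathscr V$ is one-dimensional, and $\operatorname{ord}_x(h)$ is the coordinate of $c$ in it. So if $\rho_c=0$, then $c$ is unramified at every pole of $j$. Such classes form a subspace with weights $-2$ and $-1$. It contains no non-zero vector with finite orbit. $\square$

Let $\widetilde{\mathscr C}$ be the normalization in $\widetilde C$ of the $j$-line $\mathbb P^1_{\mathscr O_F}$. Two oriented cusps *collide* if their closures in $\widetilde{\mathscr C}$ meet. A *cluster* is a class of the equivalence relation generated by collision. The cluster *opposite* to $Z$ is $\iota Z$.

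### 5.2 Collisions

**Proposition 5.2.1.** *Let $\Lambda$ be a complete normal local domain of dimension two, with residue characteristic $\ell>0$ and fraction field $M$. Suppose that $M$ contains the function field of a component of $\widetilde C$, and that $j^{-1}$ lies in the maximal ideal of $\Lambda$. Then for each $c\in I_p(C)^{G_F}$, the function $\rho_c$ takes the same value at all oriented cusps induced by height one primes of $\Lambda[1/\ell]$.*

The case $\ell=p$ is allowed.

*Proof.* The series $q$ converges in $\Lambda$. After multiplying $c$ by a power of $p$, we may assume that it comes from $H^1(S,T_pE(1))$. Then $h$ is a compatible system of elements $h_n\in M^\times/p^n$.

Choose a non-zero multiple $g\in\Lambda$ of $\ell q$ such that $\operatorname{Spec}\Lambda[1/g]$ maps to $S$. The order of $h_n$ at every height one prime not containing $g$ is then divisible by $p^n$.

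Since $h_n$ lifts to $H^1(M,E[p^n](1))$, the sequence (5.1) gives $h_n\cup q=0$ in $H^2(M,\mu_{p^n}^{\otimes2})$. By the Merkurjev–Suslin theorem [MS],
$$\{h_n,q\}=0\quad\text{in }K_2(M)/p^n.\tag{5.2}$$

By [L] there is a resolution $\mathscr Y\to\operatorname{Spec}\Lambda$ on which the support of $\operatorname{div}(g)$ has simple normal crossings. For a component $\Gamma$ of $\operatorname{div}(q)$ put
$$u_\Gamma=\operatorname{ord}_\Gamma(h)\in\mathbb Z_p,\qquad v_\Gamma=\operatorname{ord}_\Gamma(q)>0.$$
Suppose that two such components $\Gamma,\Gamma'$ meet at $y$, with local equations $a,b$. No other component of $\operatorname{div}(g)$ passes through $y$, and $\mathscr O_{\mathscr Y,y}$ is factorial. Hence
$$q=(\text{unit})\,a^{v_\Gamma}b^{v_{\Gamma'}},\qquad h_n\equiv(\text{unit})\,a^{u_\Gamma}b^{u_{\Gamma'}}\pmod{M^{\times p^n}}.$$
Apply to (5.2) the tame symbol along $\Gamma$, followed by the order at $y$. This gives
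$$u_\Gamma v_{\Gamma'}-u_{\Gamma'}v_\Gamma\equiv0\pmod{p^n}$$
for all $n$. Thus $u_\Gamma/v_\Gamma=u_{\Gamma'}/v_{\Gamma'}$.

The closed fiber of $\mathscr Y$ is connected, because $\Lambda$ is normal. It is contained in $\operatorname{div}(q)$ and meets each of its components. So $\operatorname{div}(q)$ is connected, and $u_\Gamma/v_\Gamma$ is independent of $\Gamma$.

Finally, if $\Gamma$ induces the oriented cusp $x$, the completion of $M$ along $\Gamma$ contains the local field at $x$, with the same $q$ and $w$. Hence $u_\Gamma/v_\Gamma=\rho_c(x)$. $\square$

*Proof of Theorem B.* The completed local rings of $\widetilde{\mathscr C}$ are normal domains, by excellence. Proposition 5.2.1 shows that $\rho_c$ is constant on clusters for every Galois fixed class $c$. This function is odd under $\iota$, and it determines $c$ by Lemma 5.1.1. $\square$

## 6 Application to Beilinson's Tate conjecture for $K_2$

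### 6.1 Kummer towers

Let $t\in F(C)$ be non-constant, and let $C_k$ be the cover $s^k=t$ of $C$. We pull back $E$ to $C_k$. If $C_k$ is disconnected, we apply §5.1 to each component.

We attach an integer $e(x)\ge1$ to each oriented cusp $x$ of $C$. If $t$ has a zero or a pole at $x$, put $e(x)=|\operatorname{ord}_x t|$.

Otherwise put $\tau=t/t(x)$, and choose a local parameter $z$ at $x$ such that
$$j^{-1}\in z\mathscr O_F[[z]],\qquad \tau\in1+z\mathscr O_F[[z]],\qquad F(\widetilde C)\subset\operatorname{Frac}\mathscr O_F[[z]].\tag{6.1}$$
By Eisenstein's theorem on algebraic power series, any rational local parameter satisfies (6.1) after division by a suitable integer. Consider the integers $e\geq1$ with $\tau^{1/e}\in\mathscr O_F[[z]]$. They divide the leading coefficient of $\tau-1$, and they are closed under divisors and least common multiples. Let $e(x)$ be the largest.

**Theorem 6.1.1.** *Let $k_0$ be a common multiple of the $e(x)$. For every $k\ge1$ and every prime $p$, the pull-back*
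$$I_p(C_{\gcd(k,k_0)})\longrightarrow I_p(C_k)$$
*is bijective. In particular the conjecture at level $\gcd(k,k_0)$ implies the conjecture at level $k$.*

*Proof.* Let $c\in I_p(C_k)$. We must show that $c$ is fixed by the group $\mu_k^{k_0}$ of $k_0$-th powers in $\mu_k$. By Lemma 5.1.1, it suffices to show that $\rho_c$ is invariant under $\mu_k^{e(x)}$ on the oriented cusps above each $x$.

If $t$ has a zero or a pole at $x$, this group fixes each of those cusps.

Otherwise the cusps above $x$ are the pairs $(x,s_0)$ with $s_0^k=t(x)$. Enlarge $F$ so that it contains all $s_0$ and fixes $c$. Let $\ell$ be a prime and put $m=\operatorname{ord}_\ell e(x)$. The series $\tau^{1/\ell^{m+1}}$ is integral away from $\ell$ but is not in $\mathscr O_F[[z]]$. So it is not in $\mathscr O_\lambda[[z]]$ for some prime $\lambda\mid\ell$. Put
$$M_0=\operatorname{Frac}\mathscr O_\lambda[[z]],\qquad M=M_0(\tau^{1/k})\subset F_\lambda((z)).$$

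We have $\operatorname{Gal}(M/M_0)=\mu_k^d$ for some $d\mid k$. The element $\tau^{1/d}$ is fixed by this group and is integral over the normal ring $\mathscr O_\lambda[[z]]$, so it lies in that ring. Hence $\operatorname{ord}_\ell d\le m$, and $\mu_k^d$ contains the $\ell$-primary part of $\mu_k^{e(x)}$.

Let $\Lambda$ be the integral closure of $\mathscr O_\lambda[[z]]$ in $M$. It is a complete normal local domain. The rule $s\mapsto s_0\tau^{1/k}$ embeds in $M$ the function field of the component of $\widetilde C_k$ through $(x,s_0)$. The primes of $\Lambda$ above $(z)$ induce the cusps $(x,\zeta s_0)$ with $\zeta\in\mu_k^d$. By Proposition 5.2.1, $\rho_c$ is constant on them. As $s_0$ and $\ell$ were arbitrary, the invariance follows. $\square$

The conjecture is known for elliptic modular surfaces of congruence level [Be]. It also holds for rational surfaces, by the following standard argument. For such a surface, and any $t$, Theorem 6.1.1 therefore proves the conjecture for all $k$ prime to $k_0$ and all $p$.

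**Lemma 6.1.2.** *If $\overline X$ is rational, the conjecture holds for $(U,p)$ for every $p$.*

*Proof.* Enlarge $F$ so that $X$ is an iterated blow-up of $\mathbb P^2$ at rational points and the removed fibers are split. Then $K_1(X)^{(2)}=\operatorname{Pic}(X)\otimes F^\times\otimes\mathbb Q$. Let $L$ be the quotient of $\operatorname{Pic}(X)_{\mathbb Q}$ by the components of $X-U$.

Let $c$ be a Galois fixed class. By the localization sequence, the obstruction to its boundary being the boundary of an element of $K_2(U)\otimes\mathbb Q_p$ lies in $L\otimes F^\times\otimes\mathbb Q_p$. Its image in $H^1(F,L\otimes\mathbb Q_p(1))$ is the corresponding étale obstruction (see the diagram in [AS] §6.2), which vanishes because $c$ is fixed.

The map $F^\times\otimes\mathbb Q_p\to H^1(F,\mathbb Q_p(1))$ is injective, since $F^\times$ is free modulo torsion. So the first obstruction vanishes too. Finally, $c$ is determined by its boundary. $\square$

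### 6.2 Proof of Theorem C

Both families are Kummer towers over the $t$-line, with $t=s^k$. In both, $j$ has poles only at $t=0$ and $t=1$, and $\widetilde C\to C$ is unramified there. Thus $e(x)=1$ above $t=0$.

Let $a$ be a positive integer. If $(1-az)^{1/e}\in\mathbb Z[[z]]$, the coefficient of $z$ shows that $e\mid a$. For a prime $\ell\mid e$, the coefficient of $z^\ell$ has $\ell$-adic valuation $\ell\operatorname{ord}_\ell(a/e)-1$. Hence
$$e\ \text{ divides }\ a\Big/\prod_{\ell\mid a}\ell.\tag{6.2}$$

**Example 1.** In family (a), $c_4$ and $c_6$ are constant multiples of $9-8t$ and $8t^2-36t+27$, and
$$j=\frac{27(9-8t)^3}{t^3(1-t)}.$$
Put $t=1-27z$. Then
$$j^{-1}=\frac{z(1-27z)^3}{(1+216z)^3},\qquad w^2=\text{const}\cdot\frac{1+216z}{1-540z-5832z^2}.$$
The last fraction lies in $1+4z\mathbb Z[[z]]$, so it is a square in $\mathbb Z[[z]]$. Thus (6.1) holds, and by (6.2) we may take $k_0=9$.

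**Example 2.** In family (b), $c_4$ is constant, $c_6$ is a constant multiple of $2t-1$, and $j=432/(t(1-t))$. Put $t=1-432z$. Then
$$j^{-1}=z(1-432z),\qquad w^2=\frac{\text{const}}{1-864z}.$$
Again (6.1) holds, and by (6.2) we may take $k_0=72$.

The surface (a) is rational for $k\le3$, and the surface (b) is rational for $k\le6$ ([AS] §6.1). Theorem 6.1.1 and Lemma 6.1.2 now give Theorem C. $\square$

The conjecture descends along finite covers by transfer. So for each $p$, the remaining cases follow from $k=9$ in (a) and $k=72$ in (b).

**Remark 6.2.1.** If $3\nmid k$ in (a), or $\gcd(k,6)=1$ in (b), then $I_p(C_k)=I_p(C_1)$. This space has dimension two and is spanned by the two symbols of [AS] §6.1.

**Remark 6.2.2.** For a prime $k\ge5$, the proof uses only the primes above $k$, where the $k$ fibers over $s^k=1$ merge. This indicates that the integrality of the classes $\xi_i$ asserted in [AS] §6.2.1 should be understood away from $k$. We make no use of that assertion.

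## 7 Elliptic surfaces over $\mathbb Q_p$ with a large correction term

Theorem A bounds the difference of the two sides of (1.1) by $\dim N_0$. This bound is asymptotically sharp.

**Theorem 7.0.1.** *Let $p\equiv1\pmod 6$ and $k=p-1$. Let $\mathscr X$ be the surface (a) over $\mathbb Z_p$, and let $\mathscr D$ be the sum of its singular fibers. Then $\dim N_0=(p-4)/3$, and*
$$\operatorname{rank}\mathrm E(\mathscr X,\mathscr D)-\dim H^2(\overline U,\mathbb Q_p(2))^{G_{\mathbb Q_p}}\ \ge\ \dim N_0-3p^{2/3}.$$
*The left hand side is positive for every such $p\ge13$.*

### 7.1 Preliminary facts

The singular fibers are an $I_{3k}$ at $s=0$ and an $I_1$ at each root of $s^k=1$. They are all split, and $(*)$ holds. Let $\Sigma$ be the set of these points and $\mathscr H$ the logarithmic de Rham bundle on $\mathbb P^1_{\mathbb Z_p}$.

Put $t=s^k$, $\vartheta=t\,d/dt$ and $\varepsilon_0=dX/Y$. The holomorphic period of $\varepsilon_0$ at $t=0$ is a multiple of $\sum\frac{(3n)!}{n!^3}(t/27)^n$. So $\varepsilon_0$ is annihilated by
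$$\mathcal L=\vartheta^2-t\,b(\vartheta),\qquad b(x)=(x+\tfrac13)(x+\tfrac23).$$
Put $\varepsilon_1=(1-t)\nabla_\vartheta\varepsilon_0$. Then $\nabla_\vartheta\varepsilon_1=\frac29t\,\varepsilon_0$. The cup product of $\varepsilon_0$ and $\varepsilon_1$ is constant, and the Tate curve at $s=0$ shows that it is a unit. Thus $\varepsilon_0,\varepsilon_1$ form a basis of $\mathscr H$ over $\mathbb A^1$. The section $\varepsilon_0$ generates $F^1\mathscr H$ there, and it vanishes to order $k/3$ at $s=\infty$.

Let $\mathbf M$ be the first hypercohomology of $\mathscr H\to\mathscr H\otimes\Omega^1(\log\Sigma)$. It is a log crystalline cohomology group. By the Leray spectral sequence, $\mathbf M\otimes\mathbb Q$ is the $\varphi$-stable summand of $N$ on which inversion in the fibers acts by $-1$.

The module $\mathbf M$ is torsion free. Indeed, it suffices to see that $\mathscr H/p$ has no non-zero horizontal global section. Such a section lies in $F^1$, because $\deg(\mathscr H/F^1)<0$. It then vanishes because the Kodaira–Spencer map is non-zero.

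For $0<a<k$ put
$$\omega_a=s^a\,\varepsilon_0\,\frac{dt}{t(1-t)}\in F^2\mathbf M,\qquad \mathcal A=\{a:\varphi_2\omega_a=\omega_a\}.$$

**Lemma 7.1.1.** *If $n$ and $n-h$ lie in $\mathcal A$, with $h\ge1$, then $P_h(-n)\equiv0\pmod p$, where*
$$P_h(x)=\sum_{i=0}^{h-1}\ \prod_{0\le j<i}(x+j)^2\prod_{i\le j<h}b(x+j).$$

*Proof.* We use Čech cocycles as in Deligne–Illusie [DI]. Cover $\mathbb P^1$ by affine open sets so that each cusp lies in only one of them, and choose logarithmic Frobenius lifts $\varphi_\lambda$ on their completions.

For $\omega\in F^2\mathbf M$, the class $\varphi_2\omega$ is represented by a cocycle $c(\omega)=(c_\lambda,c_{\lambda\kappa})$ with $c_\lambda=p^{-2}\varphi_\lambda\omega$. On an overlap write $\omega=y\,dx$ in a local coordinate, and put $\delta=(\varphi_\kappa x-\varphi_\lambda x)/p$. Taylor's formula gives
$$c_{\lambda\kappa}=\sum_{\nu\ge1}\frac{p^{\nu-2}\delta^\nu}{\nu!}\varphi_\lambda(\nabla_x^{\nu-1}y)\equiv\delta\,\frac{\varphi_\lambda(y)}p+\frac{\delta^2}2\varphi_\lambda(\nabla_xy)\pmod p.$$
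Since $\varphi_\lambda(y)\equiv0\pmod p$, we have $c(u\omega)\equiv u^pc(\omega)\pmod p$ for a function $u$.

For $a\in\mathcal A$, the cocycle $\omega_a-c(\omega_a)$ is the coboundary of an integral cochain $g_a$, because $\mathbf M$ is torsion free. Now $\omega_n=s^h\omega_{n-h}$. So $g=g_n-s^{ph}g_{n-h}$ glues modulo $p$ to a section of $\mathscr H/p$ whose only pole is at $\infty$, of order at most $ph$. It satisfies
$$\nabla g=\omega_n-s^{ph}\omega_{n-h}=(1-t^h)\omega_n.$$

Write $g=G'\varepsilon_0+G\varepsilon_1$ with $G',G\in\mathbb F_p[s]$. Pairing with $\varepsilon_0$ shows that $\deg G\le ph-k/3$. Eliminating $G'$ gives
$$-\mathcal LG=s^n(1+t+\dots+t^{h-1}).$$
Let $\gamma_i$ be the coefficient of $s^nt^i$ in $G$. Then $\gamma_{-1}=0$, and $\gamma_h=0$ by the degree bound. With $\beta=n/k\equiv-n$ we obtain
$$(\beta+i)^2\gamma_i-b(\beta+i-1)\gamma_{i-1}=\begin{cases}-1&(0\le i<h),\\ 0&(i=h).\end{cases}$$
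Multiply the $i$-th equation by $\prod_{j<i}(\beta+j)^2\prod_{i\le j<h}b(\beta+j)$ and add. The left hand sides cancel, so $P_h(\beta)\equiv0$. $\square$

### 7.2 Proof of Theorem 7.0.1

Decompose $N$ under $\mu_k\subset\mathbb Z_p^\times$, and let $N^{(a)}$ be the eigenspace containing $\omega_a$. For $a\ne k/3,\,2k/3$, it is $H^1$ of a rank two local system on $\mathbb P^1-\{0,1,\infty\}$, so it has dimension two. The kernel $V_a$ of the residue map is then a line.

The holomorphic 2-forms on $X$ are spanned by the forms $s^a\varepsilon_0\,dt/t$ with $0<a<k/3$. So $p_g=k/3-1$. By Hodge symmetry, $V_a$ has type $(0,2)$ for $a>2k/3$. Each $V_a$ comes from a one-dimensional Galois representation, so these lines have slope zero. As $\dim N_0\le p_g$, we get
$$N_0=\bigoplus_{2k/3<a<k}V_a,\qquad \dim N_0=(p-4)/3.$$

The fibers are split, so $\varphi_2$ acts trivially on residues. For $a>2k/3$ we therefore have $(1-\varphi_2)\omega_a\in V_a\subset N_0$. By Theorem 4.1.1, $\omega_a$ lies in $\mathrm E(\mathscr X,\mathscr D)\otimes\mathbb Q$. Its image spans $V_a$ unless $a\in\mathcal A$. Hence the difference in the theorem is at least $\dim N_0-|\mathcal A|$.

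For $h<p$, the polynomial $P_h$ has degree $2h$ and leading coefficient $h\not\equiv0$. By Lemma 7.1.1, at most $2h$ gaps between consecutive elements of $\mathcal A$ have length $h$. So at most $p^{1/3}(p^{1/3}+1)$ gaps have length $\le p^{1/3}$. At most $p^{2/3}$ gaps are longer. Thus $|\mathcal A|\le3p^{2/3}$.

If $p\ge13$, both $p-3$ and $p-2$ exceed $2k/3$. They are not both in $\mathcal A$, since $P_1(2)=56/9\not\equiv0\pmod p$. This gives the last assertion. $\square$
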